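\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\cS}{\mathbb{S}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\lt}{\mathbf{U}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\mf}{\varphi}
\newcommand{\gl}{\mathfrak{G}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bH}{\overline{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Minimal forms of differential-difference Lax pairs]
{Minimal forms of differential-difference Lax pairs under gauge
transformations, changes of variables, and Miura-type transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

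\begin{abstract}
Known criteria decide whether the highest shift in the $\cS$-part $\mm$ of
a differential-difference Lax pair can be removed by a gauge transformation,
with the dependent variables kept fixed. We allow the variables to change.

For gauge transformations combined with shifts of separate components, we
find the least order of $\mm$ and the least number of variables in $\mm$.
For general changes of variables we introduce the defect $\delta(\mm)$. It
is invariant under gauge transformations and all invertible (non-point)
transformations, it grows at least by the degree under a Miura-type
transformation, and it bounds the order from below. In the scalar case,
under a nondegeneracy assumption, the bound is exact: the least order
attainable after a substitution of order $m$ is $\max(0,\delta(\mm)+m)$.

We compute the defect for the Itoh--Narita--Bogoyavlensky and Toda lattices.
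It follows that the Lax pairs of the doubly modified equations found by
Igonin cannot be brought to order zero by any of these transformations.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how far a matrix Lax pair (MLP) of an evolution
differential-difference equation can be simplified. The unknown $u(n,t)$ has
$D$ components, $u_\ell=u(n+\ell,t)$, and the $\cS$-part of the MLP is a
matrix $\mm(u_0,\dots,u_k,\la)$. One wants the order $k$ to be small. The
case $k=0$ is of special interest, because it is the input for the
construction of Miura-type transformations (MTs) in~\cite{BI}.

Igonin~\cite[Theorem~1]{Ig1} proved that a gauge transformation
removes $u_k$ if
\begin{equation}\label{flat}
\frac{\pd}{\pd u^i_0}\Big(\frac{\pd\mm}{\pd u^j_k}\,\mm^{-1}\Big)=0,
\qquad i,j=1,\dots,D.
\end{equation}
He applied this to modified Itoh--Narita--Bogoyavlensky (INB) and Toda
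equations and obtained doubly modified equations. The case $k\le2$ and
further examples are treated in~\cite{Ig2,CI}. The strongest result known to
us is~\cite[Theorem~1]{Ig3}: condition~\eqref{flat} is also necessary, and
explicit dependence on $n$ is allowed. Gauge invariants are studied
in~\cite{Ig4}.

These criteria refer to fixed dependent variables. Equations, however, are
considered up to invertible changes of variables, which may involve shifts
(see, e.g.,~\cite{Yam}), and the order is not invariant under them
(Remark~\ref{rnoninv}). Even the simplest such changes, the relabelings
$u^i\mapsto u^i_{\ell_i}$, are chosen in~\cite{Ig1,Ig3} without a rule. The
criteria also do not predict which MTs can lead to order zero. We obtain the
following results.
\begin{itemize}
\item Theorem~\ref{twin} describes all ranges of shifts, one for each
component, to which $\mm$ can be confined by a gauge transformation. It
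gives the least order under gauge transformations and relabelings, and the
least number of variables.
\item Theorem~\ref{tmain}, the main result, covers arbitrary substitutions
$u=\mf(v_\ell,\dots)$, invertible or not, where $v$ has any number of
components. We define an invariant $\delta(\mm)\in\zz\cup\{-\infty\}$. If
$\mf$ and a gauge transformation bring $\mm$ to order $p$, then
\[
Dp\ge\delta(\mm)+\deg\mf .
\]
\item Theorem~\ref{tscal} shows that for $D=1$ and faithful $\mm$
(Definition~\ref{dfaith}) this bound is exact for every value of $\deg\mf$.
\item Theorems~\ref{tinb},~\ref{ttoda} give $\delta=-q$ for the INB equation
with $q$ neighbors on each side and $\delta=-2$ for the Toda lattice. For
the INB equation we find the least order after every scalar substitution.
\end{itemize}

We use several ideas from earlier work. Gauge transformations are built by
substituting constants for some variables, as in~\cite{Ig1}. Up to
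conjugation, our map $\theta$ is the Euler-type operator of~\cite{Ig3,Ig4},
which is modeled on the work of Marvan~\cite{Mar} and Sakovich~\cite{Sak}.
Regularity in Definition~\ref{dreg} is the condition of full noncommutative
rank from~\cite{FR}, and Lemma~\ref{lcomp} adapts the descent method used by
Hirai~\cite{Hir} for degrees of Dieudonn\'e determinants.

Section~\ref{sprel} fixes the notation. Sections~\ref{sgauge}--\ref{sscal}
contain the general theory, and Sections~\ref{sinb},~\ref{stoda} contain the
applications. Section~\ref{sconc} compares the results with earlier ones and
lists open problems.

\section{Preliminaries}\label{sprel}

We consider autonomous equations $u_t=F(u_a,\dots,u_b)$ with
$u=(u^1,\dots,u^D)$, and use the following conventions.
\begin{itemize}
\item The $u^i_\ell$ are independent variables,
$\pd^i_\ell=\pd/\pd u^i_\ell$, and $\cS(u_\ell)=u_{\ell+1}$. Each function
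depends on finitely many variables.
\item $\mathbb K$ is the field of functions of $u_\ell$ and $\la$. We take
either rational functions or germs of meromorphic functions at a base point
$u_\ell=c$, $\la=\la_0$. Germs are represented on small polydiscs.
\item $K\subset\mathbb K$ is the subfield of functions independent of $\la$.
The space of $d\times d$ matrices over $\mathbb K$ is denoted by $\gl$, and
$E_{ij}$ are the matrix units.
\item $V$ is the $K$-linear span of the \emph{coordinate fields}
$\pd^i_\ell$, and $\cS(f\pd^i_\ell)=\cS(f)\pd^i_{\ell+1}$. The subspaces
$V_a$, $V_{[a,b]}$, $V_{\le a}$, etc.\ are spanned by the $\pd^i_\ell$ with
$\ell$ in the indicated range. In particular, $V_{[a,b]}=0$ for $a>b$.
\end{itemize}

A MLP consists of $\mm,\lt\in\gl$ such that $\mm$ is invertible and
$\mm_t=\cS(\lt)\mm-\mm\lt$ by virtue of the equation. The matrix $\mm$ is
its \emph{$\cS$-part}. A \emph{gauge transformation} is an invertible
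$g\in\gl$. It sends $(\mm,\lt)$ to the MLP
$(\cS(g)\mm g^{-1},\,g_tg^{-1}+g\lt g^{-1})$. Only $\mm$ matters below, so
$\mm$ is any invertible element of $\gl$. We write $\mm_n=\cS^n(\mm)$.

\begin{definition}
A \emph{window} is a pair $\alpha,\beta\in\zz^D$ with $\alpha_i\le\beta_i$.
Its \emph{width} is $\sum_i(\beta_i-\alpha_i)$. A matrix \emph{fits} the
window if it depends only on $\la$ and the $u^i_\ell$ with
$\alpha_i\le\ell\le\beta_i$. The number of these $u^i_\ell$ is $D$ plus the
width. The window is \emph{admissible} for $\mm$ if some gauge equivalent
matrix fits it. We define
\begin{itemize}
\item $\ord\mm$ as the least $p$ such that the window $\alpha_i=0$,
$\beta_i=p$ is admissible;
\item $\ord^*\mm$ as the least $p$ such that some window with
$\beta_i=\alpha_i+p$ is admissible, that is, the least order when
relabelings are allowed;
\item $\wid\mm$ as the least width of an admissible window.
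\end{itemize}
Clearly, $\wid\mm\le D\ord^*\mm\le D\ord\mm$.
\end{definition}

\begin{definition}
Let $v$ have $\tilde D$ components. Objects related to $v$ carry a tilde. A
\emph{substitution} is a formula $u=\mf(v_\ell,\dots)$ with
$\mf^i\in\tilde K$ such that the differentials of all $\cS^n(\mf^i)$ are
linearly independent over $\tilde K$. For germs we require $\mf$ to be
holomorphic and to preserve base points. A substitution gives an embedding
$\mf^*\colon\mathbb K\to\tilde{\mathbb K}$. It is \emph{invertible} if it
has an inverse which is also a substitution.

Put $V'=\tilde K\otimes_KV$. The \emph{linearization} and the \emph{degree}
of $\mf$ are
\[
\mf_*\colon\tilde V\to V',\quad
\mf_*X=\sum_{i,n}X(\cS^n\mf^i)\,\pd^i_n,\qquad
\deg\mf=\dim_{\tilde K}\big(V'/\mf_*\tilde V\big).
\]
The map $\mf_*$ commutes with $\cS$.
\end{definition}

By a MT we mean a substitution which maps solutions of an evolution equation
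for $v$ to solutions of the equation for $u$. Then $(\mf^*\mm,\mf^*\lt)$ is
a MLP for the modified equation.

\begin{lemma}\label{ldeg}
The degree is finite, and $\tilde D\ge D$. If $\tilde D=D$, then $\mf_*$ is
injective. If in addition $\mf=\mf(v_0,\dots,v_s)$ and the matrices
$\pd\mf/\pd v_0$, $\pd\mf/\pd v_s$ are nonsingular, then $\deg\mf=sD$. In
particular, the degree of a scalar substitution is its order $s$.
\end{lemma}
\begin{proof}
After a shift we have $\mf=\mf(v_0,\dots,v_s)$, so that
$\mf_*\tilde V_\ell\subset V'_{[\ell-s,\ell]}$. By the independence of the
differentials, $\mf_*\tilde V_{[-N,N+s]}$ projects onto $V'_{[-N,N]}$ for
every $N$. Hence $\tilde D\ge D$. Moreover, $\mf_*\tilde V_{[-N+s,N]}$ lies
in $V'_{[-N,N]}$ and has codimension at most $2s\tilde D$ there. So
$\deg\mf\le2s\tilde D$.

If $\tilde D=D$, the kernel of $\mf_*$ on $\tilde V_{[-N,N+s]}$ has
dimension at most $sD$ for all $N$. The shifts of a nonzero element of the
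kernel would span an infinite-dimensional space. So $\ker\mf_*=0$.

In the last case, the components of $\mf_*|_{\tilde V_\ell}$ in $V'_\ell$
and $V'_{\ell-s}$ are isomorphisms. Therefore every vector is congruent
modulo $\mf_*\tilde V$ to a vector in $V'_{[1,s]}$. Also, the extreme
indices of a nonzero vector in $\mf_*\tilde V$ differ at least by $s$. Thus
$V'=V'_{[1,s]}\oplus\mf_*\tilde V$.
\end{proof}

\begin{lemma}\label{lwr}
For any substitution, the map $\tilde K\otimes_K\gl\to\tilde\gl$ is
injective. Linear dependence of matrices over $K$ is not affected by a small
move of the base point, nor by passing from rational functions to germs.
\end{lemma}
\begin{proof}
We use the Wronskian test: $\xi_1,\dots,\xi_r\in\gl$ are dependent over $K$
if and only if the linear system $\sum_ic_i\pd_\la^j\xi_i=0$, $j\ge0$, has a
nonzero solution over $\mathbb K$. Indeed, take a solution with the fewest
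nonzero entries, one of them equal to $1$. Its $\la$-derivative is a
solution with fewer nonzero entries, so it vanishes. The test is a condition
on minors, and it is preserved by each of the listed operations.
\end{proof}

\section{Simplifications by gauge transformations and relabelings}
\label{sgauge}

Define $\Phi_n$, $n\in\zz$, by $\Phi_0=I$, $\Phi_{n+1}=\mm_n\Phi_n$. Then
$\cS(\Phi_n)=\Phi_{n+1}\mm^{-1}$. For $X,Y\in V$, $\xi\in\gl$ and large $N$
put
\begin{gather*}
T=\Phi_N\Phi_{-N}^{-1}=\mm_{N-1}\cdots\mm_{-N},\qquad
\omega_\pm(X)=\Phi_{\pm N}^{-1}X(\Phi_{\pm N}),\\
\theta(X)=\omega_+(X)-\omega_-(X)=\Phi_N^{-1}X(T)\Phi_{-N},\\
\nabla^\pm_Y\xi=Y(\xi)+[\omega_\pm(Y),\xi]
=\Phi_{\pm N}^{-1}\,Y\big(\Phi_{\pm N}\xi\Phi_{\pm N}^{-1}\big)\,\Phi_{\pm N}.
\end{gather*}
The values $\omega_\pm(X)$ do not depend on large $N$, since $X(\mm_n)=0$
for large $|n|$. The map $\theta\colon V\to\gl$ is $K$-linear. For
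coordinate fields $Y$, the operators $\nabla^+_Y$ commute with each other,
and so do the $\nabla^-_Y$.

For coordinate fields $X,Y$ and any invertible matrix $h$ one has
\begin{equation}\label{mixed}
X\big(Y(h)h^{-1}\big)=h\,Y\big(h^{-1}X(h)\big)\,h^{-1}.
\end{equation}
Using this with $h=T$, we can set
\begin{equation}\label{defH}
H(X,Y)=\Phi_{-N}^{-1}\,Y\big(T^{-1}X(T)\big)\,\Phi_{-N}
=\nabla^-_Y\theta(X)=\nabla^+_X\theta(Y).
\end{equation}
We extend $H$ to $V\times V$ by $K$-bilinearity. Let $Y\cdot Z$ be obtained
by applying $Y$ to the coefficients of $Z\in V$. The Leibniz rule gives
\begin{equation}\label{leib}
\nabla^-_Y\theta(Z)=H(Z,Y)+\theta(Y\cdot Z),\qquad
\nabla^+_Y\theta(Z)=H(Y,Z)+\theta(Y\cdot Z).
\end{equation}

\begin{lemma}\label{lH}
\textup{(a)} A gauge transformation $g$ replaces $\theta$, $H$ by
$g\theta g^{-1}$, $gHg^{-1}$.

\textup{(b)} With $\sigma(\xi)=\mm^{-1}\cS(\xi)\mm$, one has
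$\theta(\cS X)=\sigma\theta(X)$ and $H(\cS X,\cS Y)=\sigma H(X,Y)$.

\textup{(c)} If $\mm$ fits $(\alpha,\beta)$, then $H(\pd^i_a,\pd^j_b)=0$ for
$b-a>\beta_j-\alpha_i$.

\textup{(d)} Let $\mm=\mm(u_0,\la)$, and let $X\in V_a$, $Y\in V_b$ be
coordinate fields. Then $\theta(X)=\Phi_a^{-1}\mm_a^{-1}X(\mm_a)\Phi_a$. One
has $H(X,Y)=[\theta(X),\theta(Y)]$ for $b<a$, and $H(X,Y)=Y(\theta(X))$ for
$b\ge0$.
\end{lemma}
\begin{proof}
(a) The matrix $\Phi_n$ is replaced by $\cS^n(g)\Phi_ng^{-1}$, and $X,Y$
annihilate $\cS^{\pm N}(g)$ for large $N$.

(b) Apply $\cS$ to the definitions and use $\cS(\Phi_n)=\Phi_{n+1}\mm^{-1}$.

(c) The matrix $T^{-1}\pd^i_a(T)$ involves only the $\mm_n$ with
$n\le a-\alpha_i$. These do not depend on $u^j_b$.

(d) We have $T^{-1}X(T)=P^{-1}\mm_a^{-1}X(\mm_a)P$ with
$P=\mm_{a-1}\cdots\mm_{-N}$. For $b<a$, differentiate this using
$P^{-1}Y(P)=T^{-1}Y(T)$. For $b\ge0$, use $\omega_-(Y)=0$.
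\end{proof}

By Lemma~\ref{lH}, the numbers
\[
r_{ij}=\sup\{n\in\zz: H(\pd^i_0,\pd^j_n)\ne0\}\in\zz\cup\{-\infty\}
\]
are gauge invariant. Put $\rho_{ij}=r_{ij}$ for $i\ne j$ and
$\rho_{ii}=\max(r_{ii},0)$.

\begin{theorem}\label{twin}
A window $(\alpha,\beta)$ is admissible for $\mm$ if and only if
$\rho_{ij}\le\beta_j-\alpha_i$ for all $i,j$. Consequently,
\begin{gather*}
\ord\mm=\max_{i,j}\rho_{ij},\qquad
\wid\mm=\max_{\pi}\sum_{i=1}^D\rho_{i\pi(i)},\\
\ord^*\mm=\max_{i_1,\dots,i_l}\Big\lceil
\frac{\rho_{i_1i_2}+\rho_{i_2i_3}+\dots+\rho_{i_li_1}}{l}\Big\rceil .
\end{gather*}
Here $\pi$ runs over permutations of $\{1,\dots,D\}$, and $i_1,\dots,i_l$
are distinct, $1\le l\le D$.
\end{theorem}
\begin{proof}
Necessity follows from Lemma~\ref{lH}(a),(c). For sufficiency, consider the
sets of variables
\begin{equation}\label{LR}
L_n=\{u^i_\ell:\ell<\alpha_i+n\},\qquad R_n=\{u^i_\ell:\ell\ge\beta_i+n\}.
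\end{equation}
The sets $L_0$, $R_0$ are disjoint. We must remove the variables in
$L_0\cup R_1$. Below $X$ and $Y$ are the coordinate fields of variables in
$L_0$ and $R_0$, respectively. The hypothesis and Lemma~\ref{lH}(b) give
$H(X,Y)=0$.

\emph{Step 1.} Take $N$ such that $\mm_n$ is independent of $L_0$ for
$n\ge N$. Let a superscript $\circ$ denote substitution of fixed generic
constants for the variables in $L_0$. Put
\[
g=(\Phi_N^\circ)^{-1}\Phi_N=(\Phi_{N+1}^\circ)^{-1}\Phi_{N+1}.
\]
Then $\cS(g)\mm g^{-1}=\cS(\Phi_N^\circ)^{-1}\Phi_{N+1}^\circ$. The first
factor is independent of $L_1\supset L_0$, and the second is independent of
$L_0$. So we may assume that $\mm$ is independent of $L_0$.

\emph{Step 2.} Now $\Phi_N$ is independent of $L_0$ for all $N\ge0$. Hence
$\omega_+(X)=0$ and $X(\omega_+(Y))=0$, and~\eqref{defH} gives
\[
0=H(X,Y)=\nabla_X^+\theta(Y)=-X(\omega_-(Y)).
\]
Take $N$ such that $\mm_n$ is independent of $R_0$ for $n<-N$. Let
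$\bullet$ denote substitution of generic constants for the variables in
$R_0$, and put
\[
h=(\Phi_{-N}^\bullet)^{-1}\Phi_{-N}=(\Phi_{-N-1}^\bullet)^{-1}\Phi_{-N-1}.
\]
Then $h^{-1}Y(h)=\omega_-(Y)$, so by~\eqref{mixed} the matrix $X(h)h^{-1}$
is independent of $R_0$. It vanishes after the substitution $\bullet$,
because $h^\bullet=I$. Thus $h$ is independent of $L_0$, and so is
$\cS(h)\mm h^{-1}$. On the other hand,
\[
\cS(h)\mm h^{-1}=\cS(\Phi_{-N-1}^\bullet)^{-1}\Phi_{-N}^\bullet
\]
is independent of $R_1\subset R_0$. This proves the criterion.

The formula for $\ord\mm$ is immediate. The other two follow from standard
facts~\cite[Chapters~8,~17]{Sch}. Integers $\alpha_i$ with
$\rho_{ij}-p\le\alpha_j-\alpha_i$ exist if and only if the sum of
$\rho_{ij}-p$ along every cycle is nonpositive. By Egerv\'ary's theorem, the
minimum of $\sum_i(\beta_i-\alpha_i)$ over integers with
$\rho_{ij}\le\beta_j-\alpha_i$ is the largest weight of a permutation.
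\end{proof}

\begin{remark}
Let $\mm=\mm(u_0,\dots,u_k,\la)$ with $k\ge1$. Then
$H(\pd^i_0,\pd^j_k)=\pd^j_k(\mm^{-1}\pd^i_0\mm)$. By~\eqref{mixed}, for the
window $\alpha_i=0$, $\beta_i=k-1$ the criterion becomes~\eqref{flat}.

Only finitely many values of $H$ are needed in Theorem~\ref{twin}. Indeed,
$\rho_{ij}\le k$, so a cycle containing an entry $\le-(D-1)k$ has
nonpositive sum. All smaller entries can therefore be replaced by $-(D-1)k$
without changing the three maxima.
\end{remark}

\section{The defect and arbitrary substitutions}\label{sdef}

Second derivatives of a substitution enter the transformation law of $H$;
see~\eqref{chain}. They disappear modulo $\theta(V)$. So we consider the
$K$-bilinear map
\[
\bH\colon V\times V\to Q=\gl/\theta(V)
\]
induced by $H$. It plays the role of the second fundamental form of the map
$u\mapsto T$.

\begin{definition}
A \emph{cut} is a pair of subspaces $A,B\subset V$ such that
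$V_{\le-N}\subset A\subset V_{\le N}$ and
$V_{\ge N}\subset B\subset V_{\ge-N}$ for some $N$. Its \emph{index} is
\[
\chi(A,B)=\codim(A+B)-\dim(A\cap B).
\]
A cut is \emph{orthogonal} if $\bH(A,B)=0$. The \emph{defect}
$\delta(\mm)\in\zz\cup\{-\infty\}$ is the infimum of the indices of
orthogonal cuts.
\end{definition}

Enlarging $A$ or $B$ by $e$ dimensions lowers $\chi$ by $e$. By
Lemma~\ref{lH}, the defect is gauge invariant, and $\cS$ preserves
orthogonality. For an admissible window, the coordinate fields of the sets
$L_0$, $R_0$ in~\eqref{LR} span an orthogonal cut whose index is the width.
Hence
\begin{equation}\label{upper}
\delta(\mm)\le\wid\mm\le D\ord^*\mm .
\end{equation}

Call a cut \emph{monotone} if $A\subset\cS A$ and $\cS B\subset B$. Then
$\dim(\cS A/A)=D$, as one sees by comparing $A$ and $\cS A$ with
$V_{\le-N}$. Likewise $\dim(B/\cS B)=D$.

\begin{definition}\label{dreg}
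For a monotone orthogonal cut, $\bH$ induces a pairing
\begin{equation}\label{lead}
(\cS A/A)\times(B/\cS B)\to Q.
\end{equation}
The cut is \emph{regular} if $\dim E+\dim F\le D$ for all subspaces $E,F$
such that~\eqref{lead} vanishes on $E\times F$. This holds, in particular,
if some linear functional on $Q$ turns~\eqref{lead} into a nonsingular
bilinear form.
\end{definition}

\begin{lemma}\label{lcomp}
If $(A,B)$ is regular, then $\delta(\mm)=\chi(A,B)$. If
$\delta(\mm)>-\infty$, then a regular cut exists. For any field
$L\supset K$, every orthogonal cut in $L\otimes_KV$ has index at least
$\delta(\mm)$.
\end{lemma}
\begin{proof}
Suppose that a monotone orthogonal cut $(A,B)$ is not regular, and take
$E,F$ with $\dim E+\dim F>D$. Their preimages in $\cS A$ and $B$ form a
monotone orthogonal cut of index $\chi(A,B)+D-\dim E-\dim F<\chi(A,B)$.
Start with the cut of a window and repeat this step. If
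$\delta(\mm)>-\infty$, we arrive at a regular cut.

Next we show that regularity persists over $L$. If a pair $E,F$ violating it
exists over $L$, then by the Nullstellensatz one exists over the algebraic
closure $\bar K$. Consider the orthogonal pairs over $\bar K$ of maximal
total dimension. If $(E_1,F_1)$ and $(E_2,F_2)$ are such pairs, then so are
$(E_1+E_2,F_1\cap F_2)$ and $(E_1\cap E_2,F_1+F_2)$, since the sum of the
four dimensions is unchanged. Hence there is a unique such pair with the
largest $E$. It is Galois invariant and therefore defined over $K$. This
contradicts regularity over $K$.

Finally, let $(A,B)$ be regular, and let $(\hat A,\hat B)$ be an orthogonal
cut over $L$. Put $A_n=L\otimes\cS^nA$ and $B_n=L\otimes\cS^nB$. For large
$N$ we have $A_{-N}\subset\hat A\subset A_N$ and
$B_N\subset\hat B\subset B_{-N}$. Let $e_n$ be the dimension of the image of
$\hat A\cap A_{n+1}$ in $A_{n+1}/A_n$, and $f_n$ that of the image of
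$\hat B\cap B_n$ in $B_n/B_{n+1}$. These images are orthogonal, and
$(\cS^nA,\cS^nB)$ is regular by Lemma~\ref{lH}(b). Hence $e_n+f_n\le D$, and
\[
\chi(\hat A,\hat B)=\chi(A_{-N},B_N)-\sum_{n=-N}^{N-1}(e_n+f_n)
\ge\big(\chi(A,B)+2ND\big)-2ND .
\]
All three statements follow.
\end{proof}

\begin{theorem}\label{tmain}
For any substitution $u=\mf(v_\ell,\dots)$, where $u$ has $D$ components and
$v$ has any number $\tilde D$ of components,
\begin{equation}\label{main}
\wid(\mf^*\mm)\ge\delta(\mm)+\deg\mf,\qquad
D\ord^*(\mf^*\mm)\ge\delta(\mm)+\deg\mf .
\end{equation}
If $\tilde D=D$, then
\begin{equation}\label{super}
\delta(\mf^*\mm)\ge\delta(\mm)+\deg\mf .
\end{equation}
If $\mf$ is invertible, then $\delta(\mf^*\mm)=\delta(\mm)$.
\end{theorem}
\begin{proof}
Let $\tilde\theta,\tilde H$ correspond to $\mf^*\mm$. Let $\theta',H',\bH'$
be the $\tilde K$-linear extensions of $\theta,H,\bH$ to $V'$. By
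Lemma~\ref{lwr}, we may regard $\tilde K\otimes\gl$ as a subspace of
$\tilde\gl$. For coordinate fields $X,Y\in\tilde V$, the chain rule gives
\begin{equation}\label{chain}
\begin{gathered}
\tilde\theta(X)=\theta'(\mf_*X),\\
\tilde H(X,Y)=H'(\mf_*X,\mf_*Y)+\sum_{i,n}XY(\cS^n\mf^i)\,\theta'(\pd^i_n).
\end{gathered}
\end{equation}
Let $(A,B)$ be an orthogonal cut for $\mf^*\mm$. Since
$\tilde\theta(\tilde V)\subset\theta'(V')$, formula~\eqref{chain} shows that
$\bH'(\mf_*A,\mf_*B)=0$. Put
\[
A'=\mf_*A+V'_{\le-N},\qquad B'=\mf_*B+V'_{\ge N}.
\]
The indices occurring in $\mf_*A$ are bounded above, and those in $\mf_*B$
are bounded below. So by Lemma~\ref{lH}(c), for large $N$ the pair $(A',B')$
is an orthogonal cut in $V'$. Lemma~\ref{lcomp} gives
$\delta(\mm)\le\chi(A',B')$.

To estimate this index, let $C=V'/\mf_*\tilde V$. Since $C$ is
finite-dimensional, some $V'_{\le a}$ maps onto $C$. Since $\cS$ acts
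bijectively on $C$, this holds for every $a$. The same is true for
$V'_{\ge a}$.

Choose a subspace $B_1\supset B$ with $\dim(B_1/B)<\infty$ and
$A+B_1=\tilde V$, and put $B_1'=\mf_*B_1+V'_{\ge N}$. Then $A'+B_1'=V'$. We
claim that $A'\cap B_1'$ maps onto $C$. Represent a given class in $C$ both
by $Z_-\in V'_{\le-N}$ and by $Z_+\in V'_{\ge N}$. Then
$Z_--Z_+=\mf_*(X+Y)$ with $X\in A$, $Y\in B_1$. The vector
\[
Z_--\mf_*X=Z_++\mf_*Y
\]
lies in $A'\cap B_1'$ and has the given class. The kernel of the map
$A'\cap B_1'\to C$ contains $\mf_*(A\cap B_1)$. Since
$\chi(A',B')=\dim(B_1'/B')-\dim(A'\cap B_1')$, we obtain
\begin{equation}\label{key}
\delta(\mm)+\deg\mf\le\dim(B_1'/B')-\dim\mf_*(A\cap B_1).
\end{equation}
Note that $\dim(B_1'/B')\le\dim(B_1/B)$.

If $\tilde D=D$, then $\mf_*$ is injective. So the right-hand side
of~\eqref{key} is at most $\dim(B_1/B)-\dim(A\cap B_1)=\chi(A,B)$. This
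proves~\eqref{super}. If $\mf$ is invertible, then $\tilde D=D$ by
Lemma~\ref{ldeg}, and we apply~\eqref{super} to $\mf$ and to its inverse.

For arbitrary $\tilde D$, take a window $(\alpha,\beta)$ admissible for
$\mf^*\mm$. Let $A$, $B$, $B_1$ be spanned by the $\tilde\pd^j_\ell$ with
$\ell<\alpha_j$, $\ell\ge\beta_j$, $\ell\ge\alpha_j$, respectively. Then
$\dim(B_1/B)$ is the width, and~\eqref{key} gives the first inequality
in~\eqref{main}. If $\beta_j=\alpha_j+p$ for all $j$, then
$B_1'\subset\cS^{-p}B'$ and $\cS B'\subset B'$. Hence $\dim(B_1'/B')\le pD$,
which gives the second inequality.
\end{proof}

\begin{corollary}\label{cexact}
Suppose that $\delta(\mm)=D\ord\mm$. Let $\mf(v_0,\dots,v_s)$ be a
substitution with $\tilde D=D$ and nonsingular $\pd\mf/\pd v_0$,
$\pd\mf/\pd v_s$. Then
\[
\ord(\mf^*\mm)=\ord\mm+s,\qquad
\delta(\mf^*\mm)=\wid(\mf^*\mm)=D(\ord\mm+s).
\]
No further substitution, invertible or not, lowers this order or this width.
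\end{corollary}
\begin{proof}
Clearly $\ord(\mf^*\mm)\le\ord\mm+s$. Now use Lemma~\ref{ldeg},
\eqref{upper}, \eqref{super}, and then~\eqref{main}.
\end{proof}

\section{Exact results for scalar equations}\label{sscal}

Let $D=1$. We write $\pd_n=\pd/\pd u_n$ and $\nabla^\pm_n=\nabla^\pm_{\pd_n}$.
The cut $(V_{\le0},V_{>n})$ has index $n$, so Lemma~\ref{lcomp} gives
\begin{equation}\label{dscal}
\delta(\mm)=\sup\{n\in\zz:H(\pd_0,\pd_n)\notin\theta(V)\}.
\end{equation}

\begin{definition}\label{dfaith}
The matrix $\mm$ is \emph{faithful} if $\theta$ is injective.
\end{definition}

For $D=1$ the shifts of a nonzero vector span a subspace of finite
codimension in $V$. So $\mm$ is faithful unless $\theta(V)$ is
finite-dimensional, as happens when $\mm$ does not contain $\la$.

\begin{lemma}\label{lsupp}
Let $D=1$, and let $\mm$ be faithful. If $b-a>\delta(\mm)$, then
$H(\pd_a,\pd_b)\in\theta(V_{[b,a]})$.
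\end{lemma}
\begin{proof}
We use descending induction on $n=b-a$. For large $n$ we have
$H(\pd_a,\pd_b)=0$. Let $n>\delta(\mm)$, and suppose that the statement
holds for larger differences. By~\eqref{dscal} and Lemma~\ref{lH}(b), there
is $Z\in V$ with $H(\pd_a,\pd_{a+n})=\theta(\cS^aZ)$ for all $a$. We may
assume that $Z=\sum_{j=e}^fz_j\pd_j$ with $z_ez_f\ne0$. We must show that
$f\le0$ and $e\ge n$.

Suppose that $f>0$, and put $c=n+f$. We compute
$\xi=\nabla_c^-\nabla_n^-\theta(\pd_0)$ in two ways, using~\eqref{leib}.
First,
\[
\xi=\nabla_c^-\theta(Z)=\theta(\pd_c\cdot Z)
+\sum_{j<f}z_jH(\pd_j,\pd_c)+z_f\theta(\cS^fZ).
\]
By induction, all terms except the last lie in $\theta(V_{\le f})$. The
highest index in $\cS^fZ$ is $2f>f$, and $\theta$ is injective. So
$\xi\notin\theta(V_{\le f})$. Second, by induction
$\nabla_c^-\theta(\pd_0)=\theta(W)$ with $W\in V_{\le0}$. Hence
$\xi=\theta(\pd_n\cdot W)+H(W,\pd_n)$. Here
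$H(\pd_j,\pd_n)\in\theta(V_{\le j})$ for $j<0$, and
$H(\pd_0,\pd_n)=\theta(Z)$. So $\xi\in\theta(V_{\le f})$, a contradiction.

Suppose that $e<n$. Put $c=e-n<0$ and
$\xi=\nabla_c^+\nabla_0^+\theta(\pd_n)$. First,
\[
\xi=\nabla_c^+\theta(Z)=\theta(\pd_c\cdot Z)
+\sum_{j>e}z_jH(\pd_c,\pd_j)+z_e\theta(\cS^cZ).
\]
Only the last term lies outside $\theta(V_{\ge e})$, so
$\xi\notin\theta(V_{\ge e})$. Second,
$\nabla_c^+\theta(\pd_n)=H(\pd_c,\pd_n)=\theta(W)$ with $W\in V_{\ge n}$.
Hence $\xi=\theta(\pd_0\cdot W)+H(\pd_0,W)\in\theta(V_{\ge e})$, again a
contradiction.
\end{proof}

\begin{theorem}\label{tscal}
Let $D=1$, let $\mm$ be faithful, and put $\delta=\delta(\mm)$.

\textup{(a)} One has $\ord\mm=\max(0,\delta)$. No substitution, with any
number of components, leads to a smaller order.

\textup{(b)} Every scalar substitution $\mf$ of order $m$ satisfies
\begin{equation}\label{sharp}
\ord(\mf^*\mm)\ge\max(0,\delta+m).
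\end{equation}
If $\delta\ge0$, equality holds for every such $\mf$.

\textup{(c)} For any $\delta$ and any $m\ge0$, equality in~\eqref{sharp}
holds for some holomorphic scalar substitution of order $m$, defined near a
generic base point.
\end{theorem}
\begin{proof}
By Lemma~\ref{lsupp}, $H(\pd_0,\pd_n)=0$ for $n>\max(0,\delta)$. So
$\ord\mm\le\max(0,\delta)$ by Theorem~\ref{twin}. The rest of (a) and (b)
follows from~\eqref{upper}, \eqref{main} and Corollary~\ref{cexact}.

In (c) we may assume that $\delta<0$ and $m\ge1$. It suffices to reach order
zero when $m\le-\delta$. For larger $m$ one composes the substitution of
order $-\delta$ with any substitution of order $m+\delta$. So let
$1\le m\le-\delta$.

By (a), we may assume that $\mm=\mm(u_0,\la)$. Choose a base point at which
$\mm$ is holomorphic and invertible and $\pd_0\mm\ne0$. By Lemma~\ref{lwr},
this affects neither $\delta$ nor faithfulness. Translate the base point to
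$u=0$. We omit $\la$ from the notation.

\emph{Step 1: a chain of Lie algebras.} Put $\xi_i=\theta(\pd_i)$ and
$W_j=\theta(V_{[0,j-1]})$, $1\le j\le m$. For $0\le l\le i<j$ we have
$l-i>\delta$, so $H(\pd_i,\pd_l)\in W_j$ by Lemma~\ref{lsupp}. By
Lemma~\ref{lH}(d), this matrix equals $\pd_l\xi_i$, and for $l<i$ it also
equals $[\xi_i,\xi_l]$. Moreover, $\xi_i$ depends only on $u_0,\dots,u_i$.
Thus $W_j$ is closed under commutators and under all $\pd_l$.

Taylor coefficients in $\la$ of matrix entries are $K$-linear functionals on
$W_j$ which commute with the $\pd_l$. Choose $j$ of them that are
independent. The dual basis of $W_j$ is annihilated by all $\pd_l$. Hence
$W_j=K\otimes\hh_j$, where $\hh_1\subset\dots\subset\hh_m$ are complex Lie
algebras of matrices depending only on $\la$, and $\dim\hh_j=j$. Let
$G_j=\exp\hh_j$ be the corresponding local Lie groups.

\emph{Step 2: coordinates on $G_j$.} Put $J=\mm(0)$,
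$\kappa_i(x)=J^{-i-1}\mm(x)J^i$, and
\[
\gamma_j(u_0,\dots,u_{j-1})=\kappa_{j-1}(u_{j-1})\cdots\kappa_0(u_0)
=J^{-j}\Phi_j .
\]
We have $\gamma_j(0)=I$, and $\gamma_j^{-1}\pd_i\gamma_j=\xi_i$ takes values
in $\hh_j$ for $0\le i<j$. So $\gamma_j$ takes values in $G_j$.

Let $\eta_i=\xi_i|_{u=0}$. Since $\dim\hh_1=1$ and $\eta_0\ne0$, we have
$\xi_0=\mu(u_0)\eta_0$ for a scalar function $\mu$. Hence
$\xi_j=\mu(u_j)\gamma_j^{-1}\eta_j\gamma_j$. If $\eta_j\in\hh_j$, then
$\xi_j\in W_j$, which contradicts faithfulness. Therefore
$\eta_0,\dots,\eta_{j-1}$ is a basis of $\hh_j$, and $\gamma_j$ is a chart
of $G_j$.

\emph{Step 3: the substitution.} Define holomorphic functions $f_i(x;w)$ by
\[
\kappa_0(x)\,\gamma_m(w^0,\dots,w^{m-1})=\gamma_m(f_0,\dots,f_{m-1}).
\]
Right multiplication by $G_i$ amounts to changing the first $i$ coordinates
of the chart $\gamma_m$. So $f_i$ does not depend on $w^0,\dots,w^{i-1}$.
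The linear part of $f_0$ is $x+w^0$, and that of $f_i$ is $w^i$ for $i\ge1$.
We can therefore define functions of the $v_\ell$ recursively by
\begin{gather*}
w^{m-1}=v_{-1},\qquad
w^{i-1}=\cS^{-1}f_i(v_0;w^i,\dots,w^{m-1}),\quad i=m-1,\dots,1,\\
\mf=f_0(v_0;w^0,\dots,w^{m-1}).
\end{gather*}
By induction, $w^i$ depends only on $v_{i-m},\dots,v_{-1}$ and has linear
part $v_{i-m}$. So $\mf$ depends only on $v_{-m},\dots,v_0$ and has linear
part $v_0+v_{-m}$. It is a substitution of order $m$.

Put $g=\gamma_m(w^0,\dots,w^{m-1})$. Since $\kappa_{i+1}=J^{-1}\kappa_iJ$,
\[
\kappa_m(v_0)\kappa_0(v_0)\,g
=\kappa_m(v_0)\kappa_{m-1}(f_{m-1})\cdots\kappa_1(f_1)\,\kappa_0(\mf)
=J^{-1}\cS(g)\,\mm(\mf).
\]
Thus $\cS(g)\mm(\mf)g^{-1}=J\kappa_m(v_0)\kappa_0(v_0)$ has order zero.
\end{proof}

\begin{remark}\label{rflow}
The substitution in Theorem~\ref{tscal}(c) is built from $\mm$ alone. We do
not claim that it is a MT for a given equation. In the next two sections the
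bounds are attained by actual MTs.
\end{remark}

\section{Equations of Itoh--Narita--Bogoyavlensky type}\label{sinb}

Let $q\ge1$. The INB equation $z_t=z\sum_{j=1}^q(z_j-z_{-j})$ has the linear
problem $\psi_{n+q+1}=\la\psi_{n+q}-z_n\psi_n$; see~\cite{Bog,KMW}. The
corresponding $\cS$-part, of size $q+1$, is
\begin{equation}\label{minb}
\mm=\sum_{j=1}^qE_{j,j+1}-z_0E_{q+1,1}+\la E_{q+1,q+1}.
\end{equation}
For a scalar substitution $z=\mf(v_0,\dots,v_m)$, let $s(\mf)$ be the
largest $n\ge1$ such that $\pd^2\log\mf/\pd v_a\pd v_{a+n}\ne0$ for some
$a$. If there is no such $n$, put $s(\mf)=0$.

\begin{theorem}\label{tinb}
The matrix~\eqref{minb} is faithful, and $\delta(\mm)=-q$. For every scalar
substitution $\mf$ of order $m$,
\[
\ord(\mf^*\mm)=\max\big(s(\mf),\,m-q\big).
\]
In particular, the order is zero if and only if $m\le q$ and
$\mf=\mf_0(v_0)\mf_1(v_1)\cdots\mf_m(v_m)$.
\end{theorem}
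\begin{proof}
Suppose that $\theta(X)=0$ and $X\ne0$. After a shift, $X\in V_{[0,N-1]}$
with $X(z_{N-1})\ne0$ and $N>q$. Then $X(\Phi_N)=0$. The last column of
$\Phi_N$ is $(\psi_N,\dots,\psi_{N+q})$, where $\psi$ solves the linear
problem with $\psi_0=\dots=\psi_{q-1}=0$, $\psi_q=1$. So $X$ annihilates
$\la\psi_{N+q-1}-\psi_{N+q}=z_{N-1}\psi_{N-1}$. As $\psi_{N-1}$ is a monic
polynomial in $\la$, we get $X(z_{N-1})=0$, a contradiction. Thus $\mm$ is
faithful.

Put $\xi_n=\theta(z_n\pd_n)=\Phi_n^{-1}E_{11}\Phi_n$. The standard basis
vectors satisfy
\[
e_j^{\top}\mm=e_{j+1}^{\top}\ \ (j\le q),\qquad
\mm^{-1}e_j=e_{j+1}\ \ (j<q),\qquad
\mm^{-1}e_q=e_{q+1}+\la z_0^{-1}e_1 .
\]
Hence $\xi_n=E_{n+1,n+1}$ for $0\le n<q$, and
$\xi_q=E_{q+1,q+1}+\la z_0^{-1}E_{1,q+1}$. By Lemma~\ref{lH},
\[
H(z_0\pd_0,z_0\pd_0)=-\xi_0,\qquad
[\xi_i,\xi_j]=0\ \ (|i-j|<q),\qquad
[\xi_q,\xi_0]=-\la z_0^{-1}E_{1,q+1}.
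\]

Suppose that $\la E_{1,q+1}=\theta(X)$. Then
$X(T)=\la\Phi_NE_{1,q+1}\Phi_{-N}^{-1}$ for large $N$. The last diagonal
entry of a product of $l$ matrices $\mm_n$ is monic of degree $l$ in $\la$.
So this entry of $X(T)$ has degree less than $2N$. On the right-hand side it
equals $\la(\Phi_N)_{q+1,1}(\Phi_{-N}^{-1})_{q+1,q+1}=-z_0\la^{2N}+\cdots$.
Hence $\la E_{1,q+1}\notin\theta(V)$, and~\eqref{dscal} gives
$\delta(\mm)=-q$.

Now let $y_j=\log\cS^j(\mf)$. Formula~\eqref{chain} becomes
\[
\tilde H(\tilde\pd_0,\tilde\pd_n)
=\sum_j\tilde\pd_0\tilde\pd_n(y_j)\,\mf^*\xi_j
+\sum_{i>j}\tilde\pd_0(y_i)\,\tilde\pd_n(y_j)\,\mf^*[\xi_i,\xi_j].
\]
In the second sum $i\le0$ and $j\ge n-m$, so this sum vanishes for $n>m-q$.
The $\mf^*\xi_j$ are independent over $\tilde K$ by Lemma~\ref{lwr}. So
Theorem~\ref{twin} gives $\ord(\mf^*\mm)\le\max(s(\mf),m-q)$, with equality
if $s(\mf)>\max(0,m-q)$. In the remaining case, equality follows
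from~\eqref{sharp}.
\end{proof}

\begin{remark}\label{rinb}
For $q=2$, the MT $z=u_2u_1(u_0-\alpha)$, with $\alpha$ a constant, leads to
order zero, in agreement with~\cite[Section~4]{Ig1}. By~\eqref{upper}
and~\eqref{super}, the resulting MLP of the modified INB equation has defect
$0$. By Corollary~\ref{cexact}, any further scalar MT of order $m$ leads to
order exactly $m$. The doubly modified equation in~\cite[Section~4]{Ig1}
comes from a MT of order $2$. So its induced MLP has order and defect equal
to $2$, and no substitution lowers this order.
\end{remark}

\begin{remark}\label{rnonsharp}
For $D\ge2$ the bounds~\eqref{main} need not be attained. Let
$\mm=\mathrm{diag}(\mm^{(1)},\mm^{(2)})$, where $\mm^{(1)}$ depends on $u^1$
and has defect $2$, while $\mm^{(2)}$ depends on $u^2$ and has defect $-2$.
Direct sums of cuts give $\delta(\mm)\le0$. For any substitution $\mf$ the
form $\tilde H$ is block diagonal. So by Theorem~\ref{twin}, a window
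admissible for $\mf^*\mm$ is admissible for $\mf^*\mm^{(1)}$.
Applying~\eqref{main} to $\mm^{(1)}$, we get $\ord^*(\mf^*\mm)\ge2$.
\end{remark}

\section{Equations related to the Toda lattice}\label{stoda}

The Toda lattice $a_t=a(b-b_{-1})$, $b_t=a_1-a$ has a MLP
(see~\cite{KMW,Ig1}) with
\begin{equation}\label{mtoda}
\mm=\begin{pmatrix}\la+b_0&a_0\\-1&0\end{pmatrix}.
\end{equation}

\begin{theorem}\label{ttoda}
The matrix~\eqref{mtoda} has defect $-2$. Hence
$2\ord^*(\mf^*\mm)\ge\deg\mf-2$ for every substitution $\mf$. In particular,
a substitution of degree greater than $2$ never leads to order zero.
\end{theorem}
\begin{proof}
By Lemma~\ref{lH}(d), $\theta(V_0)$ is spanned by the matrices
$\mm^{-1}X(\mm)$, and $\theta(V_{-1})$ by the matrices
$X(\mm_{-1})\mm_{-1}^{-1}$. This gives
\[
\theta(V_0)=KE_{21}+KE_{22},\qquad
\theta(V_{-1})=KE_{12}+K(E_{11}+\la E_{12}).
\]
The first space is closed under differentiation, so $\bH(V_0,V_0)=0$.
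Therefore $(V_{\le-1},V_{\ge-1})$ is a monotone orthogonal cut of index
$-2$. Its pairing~\eqref{lead} is the commutator
$\theta(V_0)\times\theta(V_{-1})\to Q$. Modulo $\theta(V)$ we have
\begin{gather*}
[E_{21},E_{12}]=E_{22}-E_{11}\equiv\la E_{12},\qquad
[E_{22},E_{12}]=-E_{12}\equiv0,\\
[E_{22},E_{11}+\la E_{12}]=-\la E_{12}.
\end{gather*}
So the matrix of the pairing is triangular, with diagonal entries
$\pm\la E_{12}$.

The entry $T_{11}$ is monic of degree $2N$ in $\la$. Hence $X(T_{11})$ has
smaller degree for every $X\in V$. But
\[
(\la\Phi_NE_{12}\Phi_{-N}^{-1})_{11}
=\la(\Phi_N)_{11}(\Phi_{-N}^{-1})_{21}=-\la^{2N}+\cdots .
\]
Thus $\la E_{12}\notin\theta(V)$. A functional on $Q$ which does not vanish
on $\la E_{12}$ makes the pairing nonsingular. So the cut is regular, and we
apply Lemma~\ref{lcomp} and Theorem~\ref{tmain}.
\end{proof}

Consider the two MTs from~\cite[Section~5]{Ig1}. Let $\alpha$ be a constant,
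and write $x=u^1_0$, $y=u^2_0$, $x'=u^1_1$, $y'=u^2_1+\alpha$. The first MT
is
\[
a=\frac{xy(x'-y')}{x-y},\qquad b=\frac{yy'-xx'}{x-y}.
\]
Its Jacobians with respect to $u_0$ and $u_1$ are $-xy(x'-y')^2/(x-y)^3$ and
$-xy/(x-y)$. So its degree is $2$. It is shown in~\cite{Ig1} that the
induced MLP can be brought to order zero. By~\eqref{upper}
and~\eqref{super}, this MLP has defect $0$.

The second MT, given in~\cite{Ig1} for $\alpha=0$, is equivalent to
\[
\frac{u^1}{u^2}=\frac{w^1_0(w^1_1+1)}{(w^1_0+1)w^1_1},\qquad
\frac1{u^2-u^1}=-w^2_0+
\frac{w^1_0(w^1_1+1)w^2_1}{w^1_1(w^1_0+1)+w^2_1(w^1_1-w^1_0)} .
\]
The Jacobian matrices of the right-hand sides with respect to $w_0$ and
$w_1$ are triangular with nonzero diagonal entries. By
Corollary~\ref{cexact}, the induced MLP of the doubly modified Toda equation
has order $1$, width $2$ and defect $2$. After any invertible change of
variables and any gauge transformation, every window that its $\cS$-part
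fits contains at least four variables.

\begin{remark}\label{rnoninv}
Such conclusions cannot be drawn from~\eqref{flat} or from
Theorem~\ref{twin}. Apply to~\eqref{mtoda} the invertible substitution
$a=v^1_0$, $b=v^2_0+v^1_{-1}v^1_1$. Since $H(\pd/\pd b_0,\pd/\pd b_0)=0$,
formula~\eqref{chain} gives
$\tilde H(\tilde\pd^1_{-1},\tilde\pd^1_1)=\theta'(\pd/\pd b_0)\ne0$. Hence
$\ord^*(\mf^*\mm)\ge2$, although the inverse substitution restores order
zero.
\end{remark}

\section{Conclusions}\label{sconc}

In the autonomous case, \cite[Theorem~1]{Ig1} and its
converse~\cite[Theorem~1]{Ig3} are the instance of Theorem~\ref{twin} for
one particular window. Repeated use of them computes $\ord\mm$.
Theorem~\ref{twin} also finds the best relabeling and the least number of
variables.

Theorems~\ref{tmain} and~\ref{tscal} treat all substitutions at once, with
no bound on their order. To our knowledge, they have no analog
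in~\cite{BI,CI,Ig1,Ig2,Ig3,Ig4}. They also explain the examples
of~\cite{Ig1}. Both initial MLPs there have defect $-2$, and the first
modification raises it to $0$. After any further modification of positive
degree, the induced MLP cannot be brought to the form required in~\cite{BI}.

Two questions remain open.

\textbf{Open problem 1.} For $D\ge2$, the condition $\delta(\mm)\le0$ is
necessary for reduction to order zero by an invertible substitution and a
gauge transformation. By Remark~\ref{rnonsharp}, it is not sufficient. Find
a necessary and sufficient condition.

\textbf{Open problem 2.} Determine when the minimum in
Theorem~\ref{tscal}(c) is attained by a MT of the given equation (see
Remark~\ref{rflow}).

\end{document}
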